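\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\bW}{{\mathbf W}_{q,t}(\g)}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Deformed $\W$--algebras and quantum Grothendieck rings]{Quantum Grothendieck rings as limits of deformed $\W$--algebras}
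\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every simple Lie algebra $\g$, the deformed $\W$--algebra $\W_{q,t}(\g)$ is shown to degenerate, as $q \to \infty$, to the quantum Grothendieck ring of $U_q(\wh\g)$ and, as $t \to 0$, to the quantum virtual Grothendieck ring of Kashiwara and Oh. The noncommutative product of each ring is an asymptotic value of the operator product. The fundamental characters of the two rings are limits of one and the same field.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we connect two theories that deform the Grothendieck ring of finite-dimensional representations of a quantum affine algebra $U_q(\wh\g)$. In both of them the new parameter is called $t$.

The first is the deformed $\W$--algebra $\W_{q,t}(\g)$ of Frenkel and Reshetikhin \cite{FR1}, from which the theory of $q$--characters \cite{FR2,FM} arose. Its elements are fields that commute with screening operators. Their coefficients are rational functions of $q$ and $t$, and the product of two fields is a meromorphic function of their positions.

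The second is the quantum Grothendieck ring. It was defined by Nakajima \cite{Na} and Varagnolo and Vasserot \cite{VV} for simply-laced $\g$, and by Hernandez \cite{H} in general. It is an ordinary associative algebra, and it carries the Kazhdan--Lusztig type basis that is used to compute irreducible $q$--characters. For nonsimply-laced $\g$ there is a second ring of this kind, the quantum virtual Grothendieck ring \cite{KO,JLO}. It deforms the ring of folded characters of \cite{FHR}.

These objects are usually compared through their commutative limits. We show that both noncommutative rings can be obtained from $\W_{q,t}(\g)$ directly, by sending one parameter to the boundary and keeping the other generic. As $q \to \infty$ we obtain the quantum Grothendieck ring, and its quantum parameter is the parameter $t$ of \cite{FR1}. As $t \to 0$ we obtain the virtual ring, and its quantum parameter is $q^{-1}$.

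The mechanism is as follows. A field is built from vertex operators placed at the points $zq^{-l}t^s$. As $q \to \infty$ these points separate into clusters labeled by $l$. The residues of a screening current inside one cluster add up to a quantum integer, so the screening operator becomes a $t$--screening operator of the kind used in \cite{H}. The product $F(z)G(w)$ becomes a rational function of $w/z$. Its values at $0$ and at $\infty$ are the products in the quantum Grothendieck ring, taken in the two possible orders.

For simply-laced $\g$, the statement about individual fundamental characters can be anticipated from Nekrasov's description of $qq$--characters as integrals over quiver varieties \cite{Ne,KP}, combined with the classical method of computing $\chi_y$--genera by sending equivariant parameters to infinity \cite{AH}. A limit of the deformed Virasoro algebra related to Hall--Littlewood polynomials was considered in \cite{AKOS}. To our knowledge, the identification of the rings together with their products is new, and so is the whole nonsimply-laced case.

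The proof requires a supply of fields that stay finite in both limits. Explicit fields were found in \cite{FR1,BP,As}, and a general prescription, in which derivatives appear, was given in \cite{KP}. We give a complete construction, adapting the algorithm of \cite{FM} and the reduction to rank two of \cite{H}.

Our results have the following limits. We do not construct a canonical basis of $\W_{q,t}(\g)$, and we prove no new positivity statement. Every element of the Kazhdan--Lusztig basis is shown to be the limit of some field. However, we identify the limits of our specific fields only for fundamental and Kirillov--Reshetikhin highest weights.

The paper is organized as follows. In Sect.~2 we recall the definition of $\W_{q,t}(\g)$ and set up the two limits. Sect.~3 treats the screening operators of one simple root, and Sect.~4 contains the construction of fields. In Sect.~5 we prove the main result, Theorem~\ref{main}. In Sect.~6 we apply it to $(q,t)$--characters and to fusion. The Appendix contains the formulas needed in rank two.

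\section{Deformed $\W$--algebras}

\subsection{Fields}

Let $\g$ be a simple Lie algebra of rank $\ell$, with Cartan matrix $C$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $r_i$ be the coprime positive integers for which $(r_iC_{ij})$ is symmetric, and let $I_{ij} = 2\delta_{ij} - C_{ij}$. Note that $I_{ji} \leq r_i$. Following \cite{FR1}, set
$$
C_{ij}(q,t) = (q^{r_i}t^{-1} + q^{-r_i}t)\delta_{ij} - [I_{ij}]_q, \qquad [n]_q = \frac{q^n - q^{-n}}{q - q^{-1}}.
$$
The parameters $q$ and $t$ are indeterminates. We put $K = \Q(q,t)$, $\Gamma = q^{\Z}t^{\Z}$ and $p_i = q^{-2r_i}t^2$.

The normally ordered products of the fields $Y_i(z\gamma)^{\pm 1}$ of \cite{FR1} and of their derivatives span the commutative algebra
$$
\bH = K[Y_{i,\gamma}^{\pm 1}, y_{i,\gamma}^{(n)}], \qquad 1 \leq i \leq \ell, \quad \gamma \in \Gamma, \quad n \geq 1.
$$
Here $Y_{i,\gamma} = Y_i(z\gamma)$ and $y^{(n)}_{i,\gamma} = \pa^n \log Y_i(z\gamma)$, where $\pa = z\,d/dz$. We call $i$ the {\em color} of these variables. A {\em monomial} is a product of the $Y_{i,\gamma}^{\pm 1}$. The algebra $\bH$ is graded by the group of monomials, with the $y^{(n)}_{i,\gamma}$ in the trivial degree. Hence it is also graded by weights, with $Y_{i,\gamma}$ of weight $\omega_i$.

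Set
\begin{equation} \label{A}
A_i(z) = Y_i(z) Y_i(zp_i) \prod_{j \neq i} \prod_{s=1}^{I_{ji}} Y_j(zq^{2s-1-I_{ji}-r_i}t)^{-1}, \qquad A_{i,\gamma} = A_i(z\gamma).
\end{equation}
This field has weight $\alpha_i$. It is denoted by $A_i(zq^{-r_i}t)$ in \cite{FR1}.

\subsection{Screening operators}

There are two screening currents $S_i^\pm(w)$ for each $i$. To treat them together, put
\begin{align*}
(a,b) &= (q^{-2r_i},t^2), & \Sigma(w) &= wS_i^+(wt) && \text{for the sign } +, \\
(a,b) &= (t^2,q^{-2r_i}), & \Sigma(w) &= wS_i^-(wq^{-r_i}) && \text{for the sign } -,
\end{align*}
and
$$
\phi(x) = \frac{x - b^{-1}}{x-1}, \qquad \psi_i(x) = \frac{(1-ax)(1-bx)}{(1-x)(1-abx)}.
$$
We have $ab = p_i$. The function $\psi_i$ does not depend on the sign, and
\begin{equation} \label{psi}
\psi_i(x) = \frac{\phi(x)}{\phi(ax)}, \qquad \psi_i(x/p_i) = \psi_i(1/x).
\end{equation}
By the formulas of \cite[Sect.~3]{FR1}, the product of $Y_j(z)$ and $\Sigma(w)$, in either order, is their normally ordered product times $\phi(w/z)^{\delta_{ij}}$. Moreover,
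\begin{equation} \label{diff}
\Sigma(wa) = b^{-1} A_i(w) \Sigma(w).
\end{equation}

Let ${\mathbf M}$ be the $\bH$--module generated by the symbols $\pa^n \Sigma(z\gamma)$, $n \geq 0$, $\gamma \in \Gamma$, subject to \eqref{diff} and its derivatives. It is free on the symbols in which $\gamma$ runs over representatives of $\Gamma/a^{\Z}$. Let $\sigma_x: \bH \to \bH \otimes K(x)$ be the homomorphism that fixes the variables of colors $j \neq i$ and sends
$$
Y_{i,\gamma} \mapsto \phi(x/\gamma) Y_{i,\gamma}, \qquad y^{(n)}_{i,\gamma} \mapsto y^{(n)}_{i,\gamma} + (-x\,d/dx)^n \log \phi(x/\gamma).
$$
Up to a nonzero scalar, the commutator of a field $F \in \bH$ with the screening operator is
\begin{equation} \label{S}
S_i^\pm(F) = \sum_{\gamma \in \Gamma} \Res_{x=\gamma} \sigma_x(F)\, \Sigma(zx) \frac{dx}{x} \in {\mathbf M}.
\end{equation}
The space of fields of the deformed $\W$--algebra is
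$$
\bW = \bigcap_{i=1}^\ell \left( \operatorname{Ker} S_i^+ \cap \operatorname{Ker} S_i^- \right) \subset \bH.
$$

\subsection{The two limits}

We treat the two limits simultaneously, as limits $\ep \to 0$ with $v$ fixed. The notation is as follows:
$$
\begin{array}{l|ccccc}
 & \ep & v & e_i & d_i & S_i \\ \hline
\text{Case I } (q \to \infty) & q^{-1} & t & r_i & 1 & S_i^+ \\
\text{Case II } (t \to 0) & t & q^{-1} & 1 & r_i & S_i^-
\end{array}
$$
In both cases $\Gamma = \ep^{\Z}v^{\Z}$, and the operator $S_i$ has $a = \ep^{2e_i}$, $b = v^{2d_i}$. Let $\Bbbk = \Q(v)$ and $\wh K = \Bbbk((\ep)) \supset K$. A hat over a $K$--vector space denotes extension of scalars to $\wh K$. An element of $\bH$ or $\wh\bH$ is {\em regular} if its coefficients lie in $\Bbbk[[\ep]]$.

Call a function {\em balanced} if it is a power of $v$ times a product
$$
\prod_{n,s} (1 - x\ep^n v^s)^{c(n,s)}, \qquad c(n,s) \in \Z, \qquad \sum_s c(n,s) = 0 \ \text{ for all } n,
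$$
in which $n$ is bounded below and finitely many $s$ occur for each $n$. Balanced functions form a group that is stable under $x \mapsto x\gamma$, $\gamma \in \Gamma$. This group contains $\psi_i$ and the function $\phi$ attached to $S_i$.

\begin{lem} \label{bal}
A balanced function $h$ lies in $\ol h(x) \cdot (1 + \ep\, \Bbbk[x^{\pm 1}][[\ep]])$, where $\ol h \in \Bbbk(x)$ has all its zeros and poles in $v^{\Z}$. The Laurent coefficients of $h$ at any point $x = v^s$ lie in $\Bbbk[[\ep]]$ and reduce to those of $\ol h$. For $n \geq 1$ the function $(x\,d/dx)^n \log \ol h$ vanishes at $0$ and at $\infty$.
\end{lem}

\begin{proof}
The factors with $n>0$ are congruent to $1$ modulo $\ep$. For fixed $n<0$, the condition $\sum_s c(n,s)=0$ allows us to rewrite the product over $s$ as
$$
\prod_s v^{sc(n,s)} (1 - x^{-1}\ep^{-n}v^{-s})^{c(n,s)}.
$$
The factors with $n=0$ form a rational function that is finite and nonzero at $0$ and at $\infty$. All the statements follow.
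\end{proof}

\subsection{The operator product}

We write $\circ$ for the product of fields as operators, after analytic continuation. By \cite[Sect.~3.1]{FR1},
$$
Y_i(z) \circ Y_j(w) = f_{ij}(w/z)\, Y_i(z) Y_j(w), \qquad f_{ij}(x) = \exp \sum_{n>0} g_{ij}(q^n,t^n) \frac{x^n}{n},
$$
where $g$ is the symmetric matrix
$$
g_{ij}(q,t) = (q^{r_i} - q^{-r_i})(t - t^{-1}) \left( C(q,t)^{-1} \right)_{ij}.
$$
In both cases $C_{ij}(q,t) = (\delta_{ij} + O(\ep))\, q^{r_j}t^{-1}$, because $I_{ij} \leq r_j$. Hence
$$
g_{ij} = \sum_{n \geq 0} \sum_s c_{ij}(n,s) \ep^n v^s \in (v - v^{-1})\, \Z[v^{\pm 1}][[\ep]].
$$
Therefore $f_{ij}$ is the balanced function
\begin{equation} \label{f}
f_{ij}(x) = \prod_{n,s} (1 - x\ep^n v^s)^{-c_{ij}(n,s)}.
\end{equation}
We always read $f_{ij}$ in this form. The operator product of monomials is the ordinary product times their {\em contraction}, which is the bimultiplicative extension of the $f_{ij}$. Operator products involving derivatives are obtained by differentiation.

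Since the matrix $g\,C(q,t)$ is diagonal, one finds:
\begin{equation} \label{AY}
\text{the contraction of $A_i(w)^{-1}$ and $Y_j(z)$, in either order, is $\psi_i(w/z)^{\delta_{ij}}$.}
\end{equation}
By \eqref{A} and \eqref{psi}, the contraction of $A_i(z)^{-1}$ and $A_i(w)^{-1}$ is then equal to $\psi_i(z/w)^{-1}\psi_i(w/z)^{-1}$. Consequently,
\begin{equation} \label{both}
\text{the contraction of $Y_i(z)A_i(z)^{-1}$ and $Y_i(w)A_i(w)^{-1}$ is $f_{ii}(w/z)$.}
\end{equation}

\section{The case of one simple root}

\subsection{The spaces $\V_i$}

Fix $i$, and let $\bH_i' \subset \bH$ be generated by the variables of the other colors. An element of $\bH$ is {\em $i$--dominant} if it is a polynomial over $\bH_i'$ in the elements $\pa^k Y_{i,\gamma}$, $k \geq 0$. An element of weight $\mu$ has {\em $i$--degree} $\langle \mu,\alpha_i^\vee \rangle$.

Given $\gamma_1,\ldots,\gamma_N \in \Gamma$, put $z_n = z\gamma_n e^{\xi_n}$, so that $Y_j(z_n) = e^{\xi_n \pa} Y_{j,\gamma_n}$. A {\em germ} is a fraction $\Phi = \Psi/D$ with $\Psi \in \bH[[\xi_1,\ldots,\xi_N]]$ and $0 \neq D \in K[[\xi_1,\ldots,\xi_N]]$. Its {\em coefficient space} is the $K$--span of the Taylor coefficients of $\Psi$. This is the smallest subspace $U$ such that $\Psi$ vanishes in $(\bH/U)[[\xi]]$. The latter is a torsion free $K[[\xi]]$--module. So the coefficient space depends only on $\Phi$, and it does not change when $\Phi$ is multiplied by a nonzero scalar germ. We use the same terms over $\wh K$.

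Consider the symmetric expression, familiar from \cite{Ne,KP},
\begin{equation} \label{T}
\T_i(z_1,\ldots,z_N) = \prod_{n=1}^N Y_i(z_n) \sum_{J \subset \{1,\ldots,N\}} \ \prod_{n \in J,\, n' \notin J} \psi_i(z_n/z_{n'}) \prod_{n \in J} A_i(z_n)^{-1}.
\end{equation}
At each point of $\Gamma^N$ it defines a germ with denominator $\Delta = \prod_{n<n'}(\xi_n - \xi_{n'})$. Let $\V_i^N$ be the $\bH_i'$--module generated by the coefficient spaces of all these germs in at most $N$ variables. Thus $\V_i^0 = \bH_i'$, and $\V_i^N = 0$ for $N<0$. The union $\V_i$ of the $\V_i^N$ is graded by weights modulo $\Z\alpha_i$.

\subsection{Properties of $\V_i$}

\begin{prop} \label{one}
{\rm (a)} The operators $S_i^+$ and $S_i^-$ vanish on $\V_i$.

{\rm (b)} The component of highest $i$--degree of any element of $\V_i$ or $\wh\V_i$ is $i$--dominant.

{\rm (c)} Let $P = \prod_{n=1}^N \pa^{k_n} Y_{i,\gamma_n}$ and $m = \prod_n Y_{i,\gamma_n}$. There is an element $E_i(P) \in \V_i$, regular in both cases, such that $E_i(P) - P$ is a sum of terms of degrees $m\prod_{n \in J} A_{i,\gamma_n}^{-1}$, where $\emptyset \neq J \subset \{1,\ldots,N\}$.

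{\rm (d)} If $F_1,\ldots,F_k \in \wh\V_i$, then the coefficient spaces of $F_1(z_1) \circ \cdots \circ F_k(z_k)$ lie in $\wh\V_i$.
\end{prop}

\begin{proof}
(a) The homomorphism $\sigma_x$ is compatible with Taylor expansion in $\xi$. The residue at $x=\gamma$ of such an expansion is the expansion of the sum of the residues at the poles that tend to $\gamma$. So it suffices to show that the residues in $w = zx$ cancel for independent $z_1,\ldots,z_N$.

Each term of \eqref{T} has one simple pole for each $n$. Fix $n$ and a subset $J$ not containing $n$. In the term $J$ the factor $Y_i(z_n)$ produces a pole at $w = z_n$ and contributes $(1-b^{-1})\Sigma(z_n)$. In the term $J \cup \{n\}$ the factor $Y_i(z_np_i)^{-1}$ produces a pole at $w = az_n$ and contributes
$$
(1-b) A_i(z_n)^{-1} \Sigma(az_n) = -(1-b^{-1}) \Sigma(z_n).
$$
It remains to compare the factors that involve $u = z_n/z_{n'}$, $n' \neq n$. If $n' \notin J$, they are $\phi(u)$ in the first term and $\psi_i(u)\phi(au)$ in the second. If $n' \in J$, they are $\psi_i(1/u)/\phi(u/p_i)$ and $1/\phi(au/p_i)$. In both cases they agree, by \eqref{psi}.

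(b) The poles of \eqref{T} are at most simple, and lie on $z_n = z_{n'}$ or on $z_{n'} = p_iz_n$. The residue on $z_n = z_{n'}$ vanishes by symmetry. The residue on $z_{n'} = p_iz_n$ comes from the terms with $n \in J$ and $n' \notin J$. On this divisor $Y_i(z_n)Y_i(z_{n'})A_i(z_n)^{-1}$ has no variables of color $i$. Any third index $n''$ contributes the factor $\psi_i(z_n/z_{n''})$ if $n'' \notin J$, and the equal factor $\psi_i(z_{n''}/z_{n'})$ if $n'' \in J$. Hence the residue is the product of a scalar germ, a series over $\bH_i'$, and $\T_i$ in the remaining $N-2$ variables.

It follows that modulo $\V_i^{N-1}$ the series $\Delta\T_i$ vanishes on every hyperplane $\xi_n = \xi_{n'}$. So $\T_i$ is a power series modulo $\V_i^{N-1}$. Its Taylor coefficients generate $\V_i^N/\V_i^{N-1}$ over $\bH'_i$. The coefficient of $\prod \xi_n^{k_n}/k_n!$ depends only on the multiset of pairs $(\gamma_n,k_n)$, and its component of $i$--degree $N$ is $\prod \pa^{k_n}Y_{i,\gamma_n}$. These products are linearly independent over $\bH_i'$. Therefore an element of $\V_i^N$ that is not in $\V_i^{N-1}$ has highest $i$--degree exactly $N$, and its highest component is $i$--dominant. The same argument applies over $\wh K$.

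(c) By Lemma~\ref{bal}, the Taylor coefficients of $\Delta\T_i$ are regular in both cases. Expand $\Delta^{-1}$ in the region $|\xi_1| \gg \cdots \gg |\xi_N|$. This gives a homogeneous series with integer coefficients. Let $E_i(P)$ be the coefficient of $\prod \xi_n^{k_n}/k_n!$ in $\Delta^{-1} \cdot \Delta\T_i$. It is a finite $\Q$--linear combination of Taylor coefficients of $\Delta\T_i$, and the term $J = \emptyset$ contributes $P$.

(d) The space $\V_i$ is spanned by the Taylor coefficients of the series $\Delta\Phi$, where $\Phi$ is the product of some $\T_i$ and of factors $Y_j(u)^{\pm 1}$, $j \neq i$, each with its own variable $u$. By \eqref{AY} and \eqref{both}, an operator product of such expressions $\Phi$ is a nonzero scalar germ times another expression of the same kind. Hence it vanishes modulo $\wh\V_i$. So do its Taylor coefficients with respect to the variables inside each factor, which is the assertion.
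\end{proof}

We fix the choices in (c) and extend $E_i$ by $\bH_i'$--linearity to all $i$--dominant elements. If $P$ has weight $\mu$, then all weights of $E_i(P)$ lie on the segment between $\mu$ and its reflection $s_i\mu$.

\section{Construction of fields}

\subsection{Two simple roots}

\begin{lem} \label{two}
Let $i \neq j$, and let $P \in \wh\bH$ be an element of weight $\mu$ that is both $i$--dominant and $j$--dominant. Then $\wh\V_i \cap \wh\V_j$ contains an element of the form $P$ plus terms of weights $\mu - n\alpha_i - n'\alpha_j$, where $n,n' \geq 0$ and $n+n'>0$.
\end{lem}

\begin{proof}
For $P = Y_{i,1}$ and $P = Y_{j,1}$ such elements are given in the Appendix. Take the operator product of several of them, placed at $z_1,\ldots,z_N$. By Proposition~\ref{one}(d), its coefficient spaces lie in $\wh\V_i \cap \wh\V_j$. Its component of highest weight is a nonzero scalar germ times $\prod_n Y_{i_n}(z_n)$, where $i_n \in \{i,j\}$. Hence every product $\prod_n \pa^{k_n}Y_{i_n,\gamma_n}$ occurs as a highest component. Finally, $\wh\V_i \cap \wh\V_j$ is stable under multiplication by variables of the other colors.
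\end{proof}

\subsection{The general case}

For each pair $(i,\gamma)$, extend the set of products of the $\pa^k Y_{i,\gamma}$ to a homogeneous basis of $\Q[Y_{i,\gamma}^{\pm 1},y_{i,\gamma}^{(n)}]_{n \geq 1}$. Products of these elements form a basis ${\mathcal B}$ of $\bH$. An element of $\bH$ is $i$--dominant if and only if all basis elements occurring in it are. We say {\em dominant} for $i$--dominant for all $i$. Set $\V = \bigcap_i \V_i$. By Proposition~\ref{one}(a), $\V \subset \bW$.

\begin{thm} \label{fields}
For each dominant monomial $m$ there is a unique field $F(m) \in \V$ in which $m$ has coefficient $1$ and no other dominant element of ${\mathcal B}$ occurs. This field is regular in both cases. The degree of each of its terms is $m$ times a product of the $A_{j,\gamma}^{-1}$.
\end{thm}

\begin{proof}
By Proposition~\ref{one}(b), a component of maximal weight of an element of $\V$ is dominant. This gives uniqueness.

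Let $\lambda$ be the weight of $m$. All weights below have the form $\lambda - \sum n_i\alpha_i$ with $n_i \geq 0$, and we call $\sum n_i$ their {\em depth}. By Proposition~\ref{one}(b), the part of least depth of an element of $\wh\V_i$ is $i$--dominant.

We construct by induction elements $F_d \in \bH$ of depth $d$ and elements $G_{i,d} \in \V_i$, all regular in both cases, such that
$$
G_{i,d} = F_0 + \cdots + F_d + (\text{terms of depth} > d).
$$
Put $F_0 = m$ and $G_{i,0} = E_i(m)$. Suppose that step $d-1$ is complete, and let $h_i$ be the part of $G_{i,d-1}$ of depth $d$.

We claim that if $P \in {\mathcal B}$ is neither $i$--dominant nor $j$--dominant, where $i \neq j$, then its coefficients in $h_i$ and $h_j$ agree. To see this, we first find an element $G \in \wh\V_i \cap \wh\V_j$ that agrees with $F_0 + \cdots + F_{d-1}$ in all depths less than $d$. Start with $G=0$, and suppose that agreement holds in all depths less than $d'$, where $d'<d$. Then $G_{i,d-1} - G$ and $G_{j,d-1} - G$ vanish in depths less than $d'$ and have the same part of depth $d'$. This part is therefore both $i$--dominant and $j$--dominant, and Lemma~\ref{two} allows us to correct $G$ in depth $d'$. Once $G$ is found, the part of $G_{i,d-1} - G$ of depth $d$ is $i$--dominant. So $P$ has the same coefficient in $h_i$ as in $G$. The same holds for $h_j$, which proves the claim.

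Now define $F_d$ as follows. Dominant basis elements have coefficient $0$. A basis element that is not $i$--dominant has the same coefficient as in $h_i$. Then $F_d - h_i$ is $i$--dominant, and we put
$$
G_{i,d} = G_{i,d-1} + E_i(F_d - h_i).
$$
Regularity and the statement about degrees are preserved, by Proposition~\ref{one}(c).

By the last sentence of Sect.~3 and induction, all weights that occur lie in the convex hull of the Weyl group orbit of $\lambda$. So the depth is bounded. For large $d$ all the $G_{i,d}$ are therefore equal to the finite sum $F(m) = \sum_d F_d$.
\end{proof}

We write $T_i(z) = F(Y_{i,1})$ for the fundamental fields.

\section{Identification of the limits}

\subsection{Quantum Grothendieck rings}

Let $\Y = \Bbbk[Y_{i,l}^{\pm 1}]$, where $1 \leq i \leq \ell$ and $l \in \Z$. Define the {\em specialization} $\spe$, a homomorphism from the regular elements of $\wh\bH$ to $\Y$, by
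$$
\ep \mapsto 0, \qquad Y_{i,\ep^l v^s} \mapsto Y_{i,l}, \qquad y^{(n)}_{i,\gamma} \mapsto 0.
$$
Let $A_{i,l} = \spe A_{i,\ep^l}$. By \eqref{A}, this is $Y_{i,l}Y_{i,l+2e_i}$ divided by variables $Y_{j,l'}$ with $j \neq i$ and $l<l'<l+2e_i$. In Case I these are the root monomials of the theory of $q$--characters \cite{FR2}. In Case II they are the monomials $Y_{i,l}Y_{i,l+2}\prod_{j \neq i} Y_{j,l+1}^{C_{ji}}$ of \cite{FHR,KO}. In both cases they are customarily indexed by $l+e_i$. A {\em block} is a coset of the group generated by the $A_{i,l}$ in the group of monomials.

Call an integral skew-symmetric form $\N$ on the group of monomials {\em admissible} if
\begin{equation} \label{adm}
\N(A_{i,l}^{-1},Y_{j,l'}) = 2d_i\, \delta_{ij} (\delta_{l',l} - \delta_{l',l+2e_i}).
\end{equation}
Such a form defines the product $m \cdot m' = v^{\N(m,m')/2}\, mm'$ on $\Y$; one adjoins $v^{1/2}$ if $\N$ takes odd values. Let $\K_i$ be the subalgebra generated by
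\begin{equation} \label{gen}
Y_{i,l} + Y_{i,l}A_{i,l}^{-1} \quad \text{and} \quad Y_{j,l}^{\pm 1}, \qquad j \neq i, \quad l \in \Z,
\end{equation}
and let $\K = \bigcap_i \K_i$.

The difference of two admissible forms depends only on blocks, and each generator lies in one block. So the subspace $\K$ does not depend on $\N$, and the products differ only by scalars determined by the blocks of the factors. The forms used in \cite{H} and \cite{KO} are admissible, up to an overall sign that reverses the order of multiplication. With coefficients extended to rational functions, $\K$ is by definition the {\em quantum Grothendieck ring} of \cite{H} in Case I, and the {\em quantum virtual Grothendieck ring} of \cite{KO,JLO} in Case II. We impose no parity condition on $l$.

\subsection{The limit of the operator product}

Let $F$ and $G$ be regular. Then $F(z) \circ G(zx)$ is a finite sum of terms $h(x) P(z) P'(zx)$. Here $P$ and $P'$ are regular, and $h$ is a product of balanced functions and of logarithmic derivatives of balanced functions, of various orders. By Lemma~\ref{bal}, $h$ has a reduction $\ol h \in \Bbbk(x)$. We set
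$$
\spe \left( F(z) \circ G(zx) \right) = \sum \ol h(x)\, \spe P\, \spe P' \in \Y \otimes \Bbbk(x).
$$

Define a bilinear form $\beta$ on monomials and a product $*$ on $\Y$ by
$$
\beta(Y_{i,l},Y_{j,l'}) = -\sum_{n<l-l'} \sum_s s\, c_{ij}(n,s), \qquad m * m' = v^{\beta(m,m')} mm'.
$$
The values of $\beta$ are even, since $v - v^{-1}$ divides $g_{ij}$.

\begin{prop} \label{prod}
{\rm (a)} The value of $\spe(F(z) \circ G(zx))$ at $x=0$ is $\spe F * \spe G$. If $\spe F$ and $\spe G$ each lie in one block, then its value at $x=\infty$ is $\spe G * \spe F$ times a power of $v$ that depends only on the two blocks.

{\rm (b)} The form $\N_0(m,m') = \beta(m,m') - \beta(m',m)$ is admissible. The linear map $\rho: m \mapsto v^{-\beta(m,m)/2} m$ takes the product $*$ to the product defined by $\N_0$, and it multiplies each generator \eqref{gen} by a scalar.
\end{prop}

\begin{proof}
Suppose that a term of $F$ or $G$ contains a variable $y^{(n)}_{i,\gamma}$. In each resulting term of the operator product this variable either survives or is contracted. If it survives, the term is killed by $\spe$. If it is contracted, it gives a logarithmic derivative, whose reduction vanishes at $0$ and at $\infty$. So only monomials contribute to the two values.

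By \eqref{f} and the proof of Lemma~\ref{bal}, the reduction of $f_{ij}(x\ep^{l'-l}v^s)$ equals $v^{\beta(Y_{i,l},Y_{j,l'})}$ at $x=0$. At $x=\infty$ it equals $v^{\beta'(Y_{i,l},Y_{j,l'})}$, where $\beta'$ is defined like $\beta$, but with $n \leq l-l'$. This gives the first statement of (a).

Let $\theta(x)$ be the reduction of $\psi_i(x\ep^{l-l'})^{\delta_{ij}}$, and write $A = A_{i,l}$, $Y = Y_{j,l'}$. By \eqref{AY},
$$
v^{\beta(Y,A^{-1})} = v^{\beta'(A^{-1},Y)} = \theta(0), \qquad v^{\beta(A^{-1},Y)} = v^{\beta'(Y,A^{-1})} = \theta(\infty).
$$
Hence $\beta'(m,m') - \beta(m',m)$ depends only on blocks, which completes (a).

For $i=j$, the factorization
$$
\psi_i(x) = \frac{1-bx}{1-x} \cdot \frac{1-ax}{1-abx}
$$
shows that $\theta(\infty)/\theta(0)$ equals $b$ if $l'=l$, equals $b^{-1}$ if $l'=l+2e_i$, and equals $1$ otherwise. Since $b = v^{2d_i}$, this is \eqref{adm}. The statement on products is immediate from bilinearity. By \eqref{both}, $\beta(m,m)$ takes the same value on $m = Y_{i,l}$ and on $m = Y_{i,l}A_{i,l}^{-1}$, which gives the statement on generators.
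\end{proof}

Let $\K_i^*$ be the subalgebra of $(\Y,*)$ generated by the elements \eqref{gen}, and let $\K^* = \bigcap_i \K_i^*$. By Proposition~\ref{prod}(b), $\rho(\K^*) = \K$.

\subsection{The limit of the screening operators}

Let $\ol{\mathbf M}$ be the $\Y$--module generated by symbols $\Sigma_l$, $l \in \Z$, with relations $\Sigma_{l+2e_i} = b^{-1}A_{i,l}\Sigma_l$. The map $\spe$ extends to regular elements of $\wh{\mathbf M}$: it sends $\Sigma(z\ep^l v^s)$ to $\Sigma_l$ and kills the derivatives of $\Sigma$. Define a $\Bbbk$--linear map $\ol S_i: \Y \to \ol{\mathbf M}$ by
\begin{equation} \label{Sbar}
\ol S_i(m) = \sum_l b^{-\sum_{l'<l} u_{l'}} (1 - b^{-u_l})\, m \Sigma_l,
\end{equation}
where $u_l$ is the exponent of $Y_{i,l}$ in the monomial $m$.

\begin{prop} \label{scr}
If $F$ is regular, then so is $S_i(F)$, and $\spe S_i(F) = \ol S_i(\spe F)$.
\end{prop}

\begin{proof}
We may assume that $F = Pm$, where $m$ is a monomial and $P$ is a product of variables $y_{j,\gamma}^{(n)}$. Fix $l$ and consider the poles in \eqref{S} at the points $\ep^l v^s$, $s \in \Z$. Put $x = \ep^l x_0$. By Lemma~\ref{bal}, the residues at these poles are regular, and their reductions are the residues of the reduced integrand.

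After applying $\spe$, the only surviving part of the integrand is
$$
R(x_0)\, \spe(m)\, \Sigma_l\, \frac{dx_0}{x_0},
$$
where $R$ is the reduction of the coefficient of $m$ in $\sigma_x(F)$. The poles of $R$ lie in $v^{\Z}$. By the residue theorem, the residues add up to $R(\infty) - R(0)$.

If $P \neq 1$, then $R$ is either zero or contains a logarithmic derivative as a factor, so $R(\infty) = R(0) = 0$. Let $P=1$. For $\gamma \in \ep^{l'}v^{\Z}$, the reduction of $\phi(x/\gamma)$ is $b^{-1}$ if $l'<l$, and it is $1$ if $l'>l$. If $l'=l$, it takes the value $1$ at $x_0=\infty$ and the value $b^{-1}$ at $x_0=0$. This gives the $l$th term of \eqref{Sbar}.
\end{proof}

For each $i$--dominant monomial $m \in \Y$, fix a scalar multiple $e_i(m)$ of a $*$--product of generators \eqref{gen} such that $e_i(m)$ equals $m$ plus terms of lower $i$--degree.

\begin{prop} \label{ker}
The kernel of $\ol S_i$ is $\K_i^*$, and the elements $e_i(m)$ form a basis of it.
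\end{prop}

\begin{proof}
Let $U \subset \Y$ be the image under $\spe$ of the regular elements of $\wh\V_i$. It contains the generators \eqref{gen}. By Propositions~\ref{one}(a) and~\ref{scr}, it is killed by $\ol S_i$.

Let $F,G \in \wh\V_i$ be regular. For all but finitely many $s$, the product $F(z) \circ G(zv^s)$ is defined and regular, and it lies in $\wh\V_i$ by Proposition~\ref{one}(d). So the rational function $\spe(F(z) \circ G(zx))$ takes values in $U$ at infinitely many points. Hence its value at $x=0$ also lies in $U$. Thus $U$ is closed under $*$, and $\K_i^* \subset U \subset \operatorname{Ker} \ol S_i$.

Conversely, let $\ol S_i(f) = 0$. Subtracting multiples of the $e_i(m)$ in order of decreasing $i$--degree, we may assume that $f$ contains no $i$--dominant monomial. We must show that $f=0$. If not, multiply $f$ by a power of $v-1$ so that it has a finite nonzero value $f_1$ at $v=1$.

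At $v=1$ the operator $(1-b^{-1})^{-1}\ol S_i$ becomes the derivation $Y_{j,l} \mapsto \delta_{ij}Y_{i,l}\Sigma_l$. This is the classical screening operator. Multiplying each $Y_{i,l}$ by a monomial in the other colors, chosen recursively in $l$, we may arrange that $A_{i,l} = Y_{i,l}Y_{i,l+2e_i}$. The result for ${\mathfrak{sl}}_2$ in \cite{FR2} (see also \cite{FM}) then says that the kernel consists of the polynomials in the elements \eqref{gen}. A nonzero polynomial of this kind contains an $i$--dominant monomial. Since $f_1$ contains none, we have a contradiction.
\end{proof}

\subsection{The main theorem}

Set $\pi = \rho \circ \spe$, and equip $\K$ with the product defined by $\N_0$.

\begin{thm} \label{main}
Let $\g$ be any simple Lie algebra. The map $\pi$ sends the regular fields of $\bW$ onto the quantum Grothendieck ring in the limit $q \to \infty$, and onto the quantum virtual Grothendieck ring in the limit $t \to 0$.

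For regular fields $F$ and $G$, the expression $\pi(F(z) \circ G(w))$ is a rational function of $w/z$, and
$$
\pi(F(z) \circ G(w)) \big|_{w/z=0} = \pi(F) \cdot \pi(G).
$$
If $\pi(F)$ and $\pi(G)$ each lie in one block, then the value at $w/z = \infty$ is $\pi(G) \cdot \pi(F)$ times a power of $v$.
\end{thm}

\begin{proof}
The statements on products are contained in Proposition~\ref{prod}. By Propositions~\ref{scr} and~\ref{ker}, $\spe$ maps the regular fields of $\bW$ into $\K^*$.

Conversely, let $f \in \K^*$. By Proposition~\ref{ker}, the monomials of maximal weight in $f$ are dominant. Each of them is $\spe m$ for some dominant monomial $m \in \bH$. By Theorem~\ref{fields}, $\spe F(m)$ lies in $\K^*$ and equals $\spe m$ plus terms of lower weight. Subtract the appropriate multiple of it from $f$ and repeat. Only finitely many dominant weights lie below a given one, so the process stops. Thus $f$ is the specialization of a $\Bbbk$--linear combination of the fields $F(m)$. It remains to apply $\rho$.
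\end{proof}

\begin{rem}
For simply-laced $\g$, the substitution $q^{-1} \leftrightarrow t$ exchanges the two cases, and the two rings coincide. For nonsimply-laced $\g$, the parameters enter $\W_{q,t}(\g)$ asymmetrically, as was stressed in \cite{FR1}. By Theorem~\ref{main}, this asymmetry accounts for the existence of two different quantum Grothendieck rings.\qed
\end{rem}

\section{Connection with $(q,t)$--characters and fusion}

\subsection{Fundamental and Kirillov--Reshetikhin characters}

We have seen that a nonzero element of $\K$ contains a dominant monomial. So there is at most one element whose only dominant monomial is a given $\ol m$, with coefficient $1$. Denote it by $\chi(\ol m)$. In Case I this is the element $F_t(\ol m)$ of \cite{H}, and $\chi(Y_{i,0})$ is the $(q,t)$--character of the $i$th fundamental representation. In Case II the elements $\chi(Y_{i,0})$ are the fundamental elements of \cite{KO,JLO}.

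\begin{thm} \label{KR}
Let $m = \prod_{n=0}^{k-1} Y_{i,a^n}$, where $a = \ep^{2e_i}$ and $k \geq 1$. Then $\pi(F(m))$ equals $\chi(\spe m)$ times a power of $v$. In particular, the single field $T_i(z)$ degenerates to the $i$th fundamental character of each of the two rings.
\end{thm}

\begin{proof}
The expression \eqref{T} has no poles at the point $(1,a,\ldots,a^{k-1})$, so $E_i(m)$ is its value there. Since $\psi_i(a^{-1}) = 0$, a nonempty subset $J$ contributes only if it contains the point $a^{k-1}$. Also, $E_j(m) = m$ for $j \neq i$. By the construction in Sect.~4.2, the degree of every term of $F(m) - m$ is therefore $mA_{i,a^{k-1}}^{-1}$ times a product of the $A_{j,\gamma}^{-1}$.

As in \cite{FM}, call a nontrivial monomial of $\Y$ {\em right negative} if the variables $Y_{j,l}$ with the largest $l$ occurring in it all have negative exponents. Products of right negative monomials are right negative. The monomials $A_{j,l}^{-1}$ and $\spe(mA_{i,a^{k-1}}^{-1})$ are right negative, by the description of $A_{j,l}$ in Sect.~5.1. Hence $\spe m$ is the only dominant monomial of $\pi(F(m)) \in \K$.
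\end{proof}

\subsection{Commutators as sums of residues}

In $\W_{q,t}(\g)$, new fields are obtained by fusion, that is, by taking residues of operator products. In the limit, fusion accounts for the noncommutativity of $\K$.

Let $m$ and $m'$ be dominant monomials, and put $F = F(m)$, $G = F(m')$. Let $R(x)$ be $F(z) \circ G(zx)$ divided by the contraction of $m(z)$ and $m'(zx)$. We denote specializations by a bar.

\begin{prop}
We have
$$
v^{-\beta(\ol m',\ol m)}\, \ol G * \ol F - v^{-\beta(\ol m,\ol m')}\, \ol F * \ol G = \sum_{s \in \Z} \spe \Res_{x=v^s} R(x) \frac{dx}{x}.
$$
In particular, if $\pi(F)$ and $\pi(G)$ do not commute up to a power of $v$, then $R(x)$ has a pole in $v^{\Z}$.
\end{prop}

\begin{proof}
By Lemma~\ref{bal}, and because $\spe$ kills derivatives, $\spe$ commutes with these residues. So the right hand side is $\ol R(\infty) - \ol R(0)$. By Theorem~\ref{fields}, each of $\ol F$ and $\ol G$ lies in one block. By Proposition~\ref{prod}, $\ol R(\infty)$ and $\ol R(0)$ are proportional to $\ol G * \ol F$ and $\ol F * \ol G$, respectively. The constants are fixed by the fact that $\ol m\, \ol m'$ has coefficient $1$ in $\ol R$.
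\end{proof}

\subsection{Examples}

Let $\g = A_1$, and consider Case I with $m = Y_1(z)$ and $m' = Y_1(zq^{-2})$. Then $R(x) = \T_1(z,zq^{-2}x)$. Up to an overall power of $t$,
$$
\pi(R(x)) = \left( Y_{1,0}Y_{1,2} + Y_{1,0}Y_{1,4}^{-1} + Y_{1,2}^{-1}Y_{1,4}^{-1} \right) + \frac{t(1-x)}{t^2 - x}.
$$
The bracket is the character of the three-dimensional representation. The last term equals $t^{-1}$ at $x=0$ and $t$ at $x=\infty$. These two values give the first quantum $T$--system relation in its two orders. At $x=1$ the last term vanishes, and the irreducible character remains.

For $\g = B_\ell$, the field $T_1(z)$ of \cite{FR1} has a term of weight zero with coefficient
$$
\psi_\ell(q^{-2}) = \frac{(1+q^{-2})(1-q^{-2}t^2)}{1-q^{-4}t^2}.
$$
As $q \to \infty$ this tends to $1$, in agreement with the character of the $(2\ell+1)$--dimensional representation. As $t \to 0$ it tends to $1+q^{-2}$. After the normalization $\rho$ this becomes $q+q^{-1}$, the coefficient in the virtual ring.

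\section*{Appendix. Fields in rank two}

We give the elements used in the proof of Lemma~\ref{two}. If $C_{ij} = 0$, we take $\T_i(z)$ and $\T_j(z)$.

Now let $C_{ij} \neq 0$. We may assume that $r_i \leq r_j$, and we put $r = r_j/r_i \in \{1,2,3\}$. Write $Y_i[n,s]$ for $Y_i(zq^{-r_in}t^s)$, and use the same shifts for $Y_j$, $A_i$ and $A_j$. Omitting variables of the other colors, we have
\begin{align*}
A_i[n,s] &= Y_i[n,s]\, Y_i[n+2,s+2]\, Y_j[n+1,s+1]^{-1}, \\
A_j[n,s] &= Y_j[n,s]\, Y_j[n+2r,s+2] \prod_{k=1}^r Y_i[n+2k-1,s+1]^{-1}.
\end{align*}
With the same omission in the last column, set $m_1 = Y_i[0,0]$ and
\begin{align*}
m_2 &= m_1 A_i[0,0]^{-1} &&= Y_i[2,2]^{-1}Y_j[1,1], \\
m_3 &= m_2 A_j[1,1]^{-1} &&= Y_j[2r+1,3]^{-1} \textstyle\prod_{k=2}^r Y_i[2k,2].
\end{align*}

For $r=1$, let $T = m_1+m_2+m_3$.

For $r=2$, let $T = m_1+m_2+m_3+m_4$, where $m_4 = m_3A_i[4,2]^{-1} = Y_i[6,4]^{-1}$.

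For $r=3$, let $T = m_1+m_2+m_3+\psi_i(q^{-2})m_4+m_5+m_6+m_7$, as in \cite{BP}, where
\begin{align*}
m_4 &= m_3 A_i[6,2]^{-1} &&= Y_i[4,2]\, Y_i[8,4]^{-1}, \\
m_5 &= m_4 A_i[4,2]^{-1} &&= Y_i[6,4]^{-1}Y_i[8,4]^{-1}Y_j[5,3], \\
m_6 &= m_5 A_j[5,3]^{-1} &&= Y_i[10,4]\, Y_j[11,5]^{-1}, \\
m_7 &= m_6 A_i[10,4]^{-1} &&= Y_i[12,6]^{-1}.
\end{align*}

The sums $m_2+m_3$ and $m_5+m_6$ are $\bH_j'$--multiples of values of $\T_j$, and the other terms have no variables of color $j$. Hence $T \in \V_j$. The sum $m_1+m_2$ is $\T_i(z)$. The remaining terms form $m_3 \in \bH_i'$ for $r=1$, the sum $m_3+m_4$ for $r=2$, and the sums $m_3+\psi_i(q^{-2})m_4+m_5$ and $m_6+m_7$ for $r=3$. These are $\bH_i'$--multiples of values of $\T_i$; for the three-term sum one uses $\psi_i(q^2)=0$. Hence $T \in \V_i \cap \V_j$, and its highest term is $Y_i(z)$.

To obtain the second element, take the coefficient of $\xi^{-1}$ in
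$$
f_{ii}(p_ie^\xi)^{-1}\; T(z) \circ T(zp_ie^\xi).
$$
It lies in $\wh\V_i \cap \wh\V_j$, by Proposition~\ref{one}(d). The term of weight $2\omega_i$ has no pole. The terms of weight $2\omega_i - \alpha_i$ have a simple pole, whose residue is a nonzero multiple of $Y_i(z)Y_i(zp_i)A_i(z)^{-1}$. This is $Y_j[1,1]$ times a monomial in the other colors, and all remaining terms have lower weight. Dividing by that monomial, rescaling and shifting $z$, we obtain an element with highest term $Y_j(z)$.

\end{document}
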